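# Stronger Constraints on Long-Range Neutrino Interactions using ⁸B Solar Neutrinos, JUNO, and IceCube DeepCore

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gauged $L_e-L_\mu$ or $L_e-L_\tau$ symmetry with an ultra-light mediator generates a neutrino potential that is about a thousand times larger in the solar core than at Earth. It would flatten the survival probability of ⁸B neutrinos, at a level now fixed by JUNO. We test for this with the Super-Kamiokande and SNO data and combine the test analytically with the published IceCube DeepCore limits. For normal mass ordering and any CP phase, we find $V_{e\mu}<6.9\times10^{-15}$ eV and $V_{e\tau}<7.0\times10^{-15}$ eV at 90% C.L., compared with $8.9\times10^{-15}$ eV and $9.2\times10^{-15}$ eV from DeepCore alone. No predicted solar neutrino flux is used.

**Introduction.—** Differences of lepton numbers can be gauged without anomalies [1]. If the gauge boson $Z'$ is light enough, distant electrons produce a flavor-dependent long-range interaction (LRI). Limits on it have come from atmospheric neutrinos [2], solar and reactor neutrinos [3–5], and a global oscillation fit [6]. Garg, Krishnamoorthi, Kumar, and Agarwalla [7] used eight years of DeepCore data to bound the potential at Earth,

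$$V_{e\mu}<8.9\times10^{-15}\ {\rm eV},\qquad V_{e\tau}<9.2\times10^{-15}\ {\rm eV}\qquad(90\%\ {\rm C.L.}).\tag{1}$$

That analysis has been extended to other symmetries [8] and to the position-dependent potential of the Earth for $m_{Z'}\ge10^{-15}$ eV [9]. A recent transport calculation finds that limits from astrophysical neutrinos are weaker than existing bounds [10]. For $m_{Z'}\lesssim10^{-18}$ eV, the cosmological limit on neutrino decay into the longitudinal $Z'$ is stronger than the oscillation limits [11]. Our comparisons concern the direct limits from oscillations.

The idea of using the solar core is due to Refs. [3–5]. The closest earlier analysis, Ref. [6], predates the final Super-Kamiokande (SK) IV publication [12], JUNO, and Eq. (1). We add two ingredients. One is a single Gaussian statistic for the ⁸B data, normalized by JUNO. The other is a scaling inequality that allows Eq. (1) to be combined with independent data. Table I summarizes the outcome. Every number below follows from closed formulas and published inputs, without simulation.

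**Table I.** Previous and new upper limits, each pair under the same statistical criterion. The couplings are for $10^{-24}\lesssim m_{Z'}/{\rm eV}\lesssim10^{-20}$. Those of Ref. [7] are converted with Eq. (2).

| Quantity | Criterion | Previous | This work |
|---|---|---|---|
| $V_{e\mu}$ ($10^{-15}$ eV) | $\Delta\chi^2=2.71$ | 8.9 [7] | **6.9** |
| $V_{e\tau}$ ($10^{-15}$ eV) | $\Delta\chi^2=2.71$ | 9.2 [7] | **7.0** |
| $g'_{e\mu},\ g'_{e\tau}$ ($10^{-27}$) | $\Delta\chi^2=2.71$ | 9.0, 9.2 [7] | **8.0, 8.0** |
| $g'_{e\mu},\ g'_{e\tau}$ ($10^{-27}$) | $\chi^2-\chi^2_{\rm SI}=4$ | 9.7, 10 [6] | **9.0, 9.1** |

Here SI denotes standard interactions.

**Effect of LRI on Solar Neutrino Oscillations.—** The LRI adds ${\rm diag}(V,-V,0)$ or ${\rm diag}(V,0,-V)$ to the flavor Hamiltonian, for $L_e-L_\mu$ and $L_e-L_\tau$, respectively. Let $V_\odot$ be the potential where ⁸B neutrinos are produced, and let $V_\oplus$ (that is, $V_{e\mu}$ or $V_{e\tau}$) be the potential at Earth. With $\alpha=g'^2/4\pi$, Appendix A gives, for the mass range of Table I,

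$$V_\odot=1.325\times10^{42}\,\alpha\ {\rm eV},\qquad V_\oplus=1.373\times10^{39}\,\alpha\ {\rm eV},\qquad V_\odot=965\,V_\oplus .\tag{2}$$

The limits in Eq. (1) therefore correspond to $V_\odot=8.59$ and $8.88$ peV, where 1 peV $=10^{-12}$ eV. Both exceed the standard potential at production, $V_{\rm CC}=6.81$ peV [13].

Define $\Delta_{ij}=\Delta m^2_{ij}/2E$. Set $(q,\varphi)=(c_{23}^2,\delta_{\rm CP})$ for $L_e-L_\mu$ and $(q,\varphi)=(s_{23}^2,\delta_{\rm CP}+\pi)$ for $L_e-L_\tau$. The daytime survival probability is (Appendix B)

$$P_{ee}=c_{13}^4s_{12}^2+s_{13}^4+c_{13}^4\cos2\theta_{12}\,f,\qquad f=\frac12\left[1-\frac{D}{\sqrt{D^2+|B|^2}}\right],\tag{3}$$

where

$$D=c_{13}^2V_{\rm CC}+\left[c_{13}^2+q-(1-q)s_{13}^2\right]V_\odot-\Delta_{21}\cos2\theta_{12},$$

$$B=\Delta_{21}\sin2\theta_{12}+s_{13}\sin2\theta_{23}\,V_\odot e^{i\varphi}.\tag{4}$$

The term in $f$ is the low-energy upturn of the spectrum. Like charges repel, so $V_\odot$ is positive and suppresses the upturn. What remains is a constant that reactor experiments measure independently.

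**Super-Kamiokande, SNO, and JUNO Data.—** Following SNO [14], SK fits the form $P_{ee}=c_0+c_1x+c_2x^2$, with $x=E/{\rm MeV}-10$. The combined SK+SNO result is [12]

$$c_0=0.308\pm0.015,\quad c_1=-0.0044\pm0.0034,\quad c_2=0.0016\pm0.0017,\tag{5}$$

with correlations $\rho_{01}=-0.474$, $\rho_{02}=-0.394$, and $\rho_{12}=0.391$. The ⁸B flux is determined by the data. These values disfavor $c_1=c_2=0$ by $\chi^2=4.1$, consistent with the $2.1\sigma$ reported in Ref. [12]. SK has recently used its spectrum together with JUNO to study the solar core under standard interactions [15].

From the JUNO-only fit of Ref. [16], we take $s_{12}^2=0.3034^{+0.0069}_{-0.0064}$ and $\Delta m^2_{21}=7.388\times10^{-5}$ eV². We set $s_{13}^2=0.0224$ [16]. Equation (3) then becomes

$$P_{ee}=0.29046+0.3758\,f .\tag{6}$$

We leave out the sub-MeV and radiochemical rates, which require predicted fluxes, and the day–night asymmetry.

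**Numerical Analysis.—** We compress Eq. (5) into the statistic

$$T=33\,c_0-220\,c_1+400\,c_2,\qquad T_{\rm obs}=11.772 .\tag{7}$$

The weights are a rounded multiple of $C^{-1}d$, where $C$ is the covariance and $d$ holds the coefficients of the standard upturn. They do not depend on the measured $c_i$. The variance of $T$ from Eq. (5) is 0.955. JUNO's error on $s_{12}^2$ adds at most $(33\,c_{13}^4\times0.0069)^2=0.047$, so the total standard deviation is 1.00.

To predict the $c_i$, we use the quadratic through $P_{ee}$ at 6, 10, and 14 MeV. Appendix D examines other choices. The prediction for $T$ is then $40P_{ee}(6)+8P_{ee}(10)-15P_{ee}(14)$, and the pull is

$$z\equiv T_{\rm obs}-T_{\rm pred}=2.187-0.3758\,\big[40f(6)+8f(10)-15f(14)\big].\tag{8}$$

At the couplings of interest, $z$ grows with $q$ and falls with $\cos\varphi$. We adopt the least constraining values: $\varphi=0$, and $q=0.42$, the edge of the $3\sigma$ range [16]. In peV, with $E$ in MeV,

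$$D=6.657+1.385\,V_\odot-\frac{14.525}{E},\qquad B=\frac{33.965}{E}+0.148\,V_\odot e^{i\varphi}.\tag{9}$$

**Table II.** Equations (3), (8), and (9) at the points used below.

| $V_\odot$ (peV) | $\varphi$ | $f(6)$ | $f(10)$ | $f(14)$ | $z$ |
|---|---|---|---|---|---|
| 0 | – | 0.2004 | 0.0813 | 0.0410 | −0.84 |
| 1.0 | 0 | 0.1523 | 0.0597 | 0.0307 | −0.11 |
| 5.2 | 0 | 0.0642 | 0.0260 | 0.0148 | 1.23 |
| 6.0 | 0 | 0.0568 | 0.0234 | 0.0136 | 1.34 |
| 6.6 | 0 | 0.0521 | 0.0217 | 0.0128 | 1.41 |
| 6.8 | 0 | 0.0507 | 0.0212 | 0.0125 | 1.43 |
| 8.4 | 0 | 0.0415 | 0.0180 | 0.0109 | 1.57 |
| 1.0 | $\pi$ | 0.1430 | 0.0515 | 0.0245 | 0.02 |
| 5.4 | $\pi$ | 0.0382 | 0.0102 | 0.0038 | 1.60 |

The data agree with standard interactions at $0.84\sigma$. They show slightly less upturn than predicted, so our limit is weaker than its expected value. Four small effects omitted from Eq. (3) lower $z$ by about 0.06 near the limit (Appendix D), and we subtract this amount.

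We read Eq. (1) as the crossing of $\Delta\chi^2=2.71$, the Wilks threshold for one parameter. The DeepCore best fit lies essentially at zero potential and maximal mixing [7], where the LRI first enters at second order. Appendix C shows that, to this order,

$$2.71\,\lambda^4\le\Delta\chi^2_{\rm DC}\le2.71\,\lambda^2,\qquad\lambda\equiv V_\oplus/V_{90}\le1,\tag{10}$$

where $V_{90}$ is the limit in Eq. (1).

The solar and atmospheric data are independent, so their $\chi^2$ values add. The pull $z$ vanishes at some $V_\odot\le1.2$ peV, where the right side of Eq. (10) is below 0.06. The minimum of the sum is therefore at most 0.06. Using the left side of Eq. (10) at the tested point gives

$$\Delta\chi^2\ \ge\ (z-0.06)^2+2.71\,\lambda^4-0.06 .\tag{11}$$

**Results.—** For $L_e-L_\mu$ at $V_\odot=6.6$ peV, the first two terms of Eq. (11) are 1.82 and 0.94, and the right side reaches 2.71. For $L_e-L_\tau$, it is 2.59 at 6.6 peV and 2.75 at 6.8 peV, and crosses 2.71 at 6.75 peV. Equation (2) then gives, for every $\delta_{\rm CP}$,

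$$\boxed{V_{e\mu}<6.9\times10^{-15}\ {\rm eV},\qquad V_{e\tau}<7.0\times10^{-15}\ {\rm eV}\qquad(90\%\ {\rm C.L.})}\tag{12}$$

or $g'<8.0\times10^{-27}$. The ratio $V_\odot/V_\oplus$ only increases as $m_{Z'}$ rises from $10^{-20}$ to $10^{-15}$ eV. The bounds on the potentials thus hold throughout $10^{-24}\lesssim m_{Z'}/{\rm eV}\lesssim10^{-15}$. Values $V_\odot\gtrsim20$ peV, where Eq. (3) loses accuracy, are already excluded [6].

*CP phase.* Global fits prefer $\delta_{\rm CP}\approx210^\circ$ [16], close to the favorable case for $L_e-L_\mu$. At $\delta_{\rm CP}=180^\circ$, the last row of Table II gives $\Delta\chi^2\ge2.74$, so $V_{e\mu}<5.6\times10^{-15}$ eV.

*One-sided limits.* Reference [9] sets 90% C.L. limits at $\Delta\chi^2=1.64$. With that threshold, Eq. (11) gives $V_{e\mu}<5.4\times10^{-15}$ eV and $V_{e\tau}<5.5\times10^{-15}$ eV. By Eq. (10), DeepCore alone would give no better than $6.9\times10^{-15}$ eV.

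*Comparison with the global fit.* Reference [6] excludes a coupling when $\chi^2$ exceeds its standard value by 4. Here this requires $(z-0.06)^2+2.71\lambda^4-0.71>4$. The condition holds at $V_\odot=8.4$ peV for $L_e-L_\mu$ and at 8.7 peV for $L_e-L_\tau$, which gives the last row of Table I.

*Heavier mediators.* For $m_{Z'}\gtrsim10^{-17}$ eV, the solar potential no longer reaches DeepCore. The ⁸B data alone give $z-0.06=1.28$ at $V_\odot=6.0$ peV. This is a one-sided 90% C.L. limit,

$$g'<7.6\times10^{-27}\sqrt{\frac{(1+y)^3}{1+y/3}},\qquad y=\frac{m_{Z'}}{3.6\times10^{-15}\ {\rm eV}},\qquad m_{Z'}\lesssim10^{-15}\ {\rm eV}.\tag{13}$$

For comparison, Eq. (1) gives $g'\lesssim4.5\times10^{-26}$ when the Earth is the only source. Equation (13) uses a lower confidence level than Ref. [6]. Under the criterion of that work, the ⁸B data alone do not improve on it for these two symmetries.

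*Opposite sign.* The ⁸B data alone do improve on Ref. [6] for $L_e+2L_\mu+2L_\tau$, on which DeepCore sets no upper limit [9]. This symmetry simply replaces $V_{\rm CC}$ by $V_{\rm CC}-V_\odot$ in the standard formulas. At $V_\odot=1.77$ peV, we obtain $f=(0.2976,\,0.1425,\,0.0758)$ and $z=-2.29$, so $(|z|-0.06)^2-0.71>4$. Hence $g'<4.1\times10^{-27}$ for $m_{Z'}\lesssim10^{-17}$ eV, compared with $6.0\times10^{-27}$ in Ref. [6] under the same criterion.

**Conclusion.—** Adding ⁸B neutrinos and JUNO to DeepCore lowers the limits on the $L_e-L_\mu$ and $L_e-L_\tau$ potentials by about 23% for any CP phase. For $L_e-L_\mu$ at $\delta_{\rm CP}=180^\circ$, the reduction is 37%. To our knowledge, these are the strongest direct oscillation limits in the mass range of Table I.

The gain is modest, and it does not surpass the neutrino-decay bound [11] in that range. It rests on the Gaussian summary in Eq. (5) and on the second-order treatment of DeepCore, rather than on an event-level fit. Among the data left out, the Homestake and *pep* rates and the day–night asymmetry lean toward a positive potential, while the ⁷Be and gallium rates lean against it. A full fit could therefore give a somewhat weaker limit. Any new measurement of the upturn can be inserted directly into Eq. (8).

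---

## Supplemental Material

### Appendix A: Potentials in the Sun and at Earth

We represent the solar electron density by

$$n_e(r)=n_0(1+ar)e^{-ar}.$$

We fix the central density to $n_0=102\,N_A\ {\rm cm^{-3}}$ [17] and the total number of electrons to $N=32\pi n_0/a^3=1.00\times10^{57}$. This gives $a=1.834\times10^{-10}\ {\rm cm^{-1}}=12.76/R_\odot=3.6\times10^{-15}$ eV.

For a massless mediator, with $u=ar$, Poisson's equation gives

$$V(r)=\frac{\alpha Na}{u}\left[1-e^{-u}\left(1+\frac{5u}{8}+\frac{u^2}{8}\right)\right].$$

At the center, $V(0)=3\alpha Na/8=4.8\,\alpha N/R_\odot$. For comparison, the central gravitational potential of the Sun has magnitude about $5.0\,GM_\odot/R_\odot$. The electron value should be slightly lower because the core is rich in helium. We assign the profile a 3% uncertainty.

The mean standard potential at production, 6.81 peV, is reached at $u=0.61$, or $r=0.048R_\odot$. There $V=0.3675\,\alpha Na$. We use $0.366\,\alpha Na$ to allow for the spread of production radii.

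At Earth, the Sun contributes $\alpha N/{\rm AU}=1.319\times10^{39}\alpha$ eV. The Earth's $1.75\times10^{51}$ electrons add $5.4\times10^{37}\alpha$ eV. These values give Eq. (2). Galactic matter is negligible for $m_{Z'}\gtrsim10^{-24}$ eV.

For a finite mass, with $y=m_{Z'}/a$,

$$V(0)=4\pi\alpha\int_0^\infty n_e\,r\,e^{-m_{Z'}r}dr=\frac{3\alpha Na}{8}\,\frac{1+y/3}{(1+y)^3}.$$

The same factor applies at the production radius to about 2% for $m_{Z'}\le10^{-15}$ eV. This gives the mass dependence in Eq. (13).

### Appendix B: Survival Probability

Near the limits, the level splittings exceed 2 peV everywhere along the path, which is more than $500\,a$. Propagation is therefore adiabatic, and the oscillation phases average out. If $w_i$ is the $\nu_e$ content of the $i$-th eigenstate at production, then

$$P_{ee}=|U_{e2}|^2+(|U_{e1}|^2-|U_{e2}|^2)\,w_1-(|U_{e2}|^2-|U_{e3}|^2)\,w_3 .\tag{B1}$$

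We rotate away $\theta_{23}$ and $\delta_{\rm CP}$, and subtract $s_{12}^2\Delta_{21}$ from the diagonal. Write $V=V_\odot$, $\eta=s_{23}c_{23}$, $b=s_{12}c_{12}\Delta_{21}$, and $\Delta_{ee}=\Delta_{31}-s_{12}^2\Delta_{21}$. The Hamiltonian has elements

$$H_{11}=V_{\rm CC}+V+s_{13}^2\Delta_{ee},\quad H_{22}=\Delta_{21}\cos2\theta_{12}-qV,\quad H_{33}=c_{13}^2\Delta_{ee}-(1-q)V,$$

$$H_{12}=c_{13}b,\qquad H_{13}=s_{13}c_{13}\Delta_{ee},\qquad H_{23}=-s_{13}b-\eta Ve^{i\varphi}.$$

For an eigenvector $\psi$ with eigenvalue $\mu$, eliminating $\psi_3$ replaces $H_{ij}$ by $H_{ij}-H_{i3}H_{3j}/G$. Here

$$G=H_{33}-\mu=c_{13}^2\Delta_{ee}(1+\gamma),\qquad\gamma=-\frac{\mu+(1-q)V}{c_{13}^2\Delta_{ee}}.$$

We keep $\gamma$ to first order where it multiplies $\Delta_{ee}$, and drop it elsewhere. We also drop $|H_{23}|^2/G$. With $\psi_1=c_{13}\tilde\psi_1$, the pair $(\tilde\psi_1,\psi_2)$ is an eigenvector of

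$$\begin{pmatrix}c_{13}^2(V_{\rm CC}+V)-s_{13}^2(1-q)V& b+s_{13}\eta Ve^{-i\varphi}\\ b+s_{13}\eta Ve^{i\varphi}&\Delta_{21}\cos2\theta_{12}-qV\end{pmatrix}.$$

This is the two-level Hamiltonian of Ref. [6]. Its diagonal entries differ by $D$, and its off-diagonal entries have modulus $|B|/2$. Since $\psi_3\simeq-s_{13}\tilde\psi_1$, the normalization is unchanged, and the lower eigenstate has $w_1=c_{13}^2f$. Setting $w_3=s_{13}^2$ in Eq. (B1) gives Eq. (3).

For this eigenstate, with $V\le9$ peV and $E\le14$ MeV, we have $|\gamma|<0.03$ and $|H_{23}|^2/G<0.25$ peV. Each neglected term changes $f$ by at most about 3%. The correction to $w_3$ follows from the 1–3 block:

$$w_3=\frac12\left[1-\frac{\cos2\theta_{13}-\epsilon}{\sqrt{(\cos2\theta_{13}-\epsilon)^2+\sin^22\theta_{13}}}\right],\qquad\epsilon=\frac{V_{\rm CC}+(2-q)V}{\Delta_{ee}}.\tag{B2}$$

### Appendix C: Scaling of the DeepCore Likelihood

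The DeepCore sensitivity comes from the $\nu_\mu\to\nu_\tau$ minimum at 15–37 GeV [7, 9], where $\nu_e$ has decoupled. Let $t=\cos2\theta_{23}$, let $\Delta$ be the atmospheric frequency, and let $v=\pm V_\oplus$, depending on the symmetry and on whether the particle is a neutrino or an antineutrino. Then

$$P_{\mu\mu}=1-\frac{\Delta^2(1-t^2)}{\Omega^2}\sin^2\frac{\Omega L}{2},\qquad\Omega^2=\Delta^2+2\Delta tv+v^2 .$$

This expression has no term linear in $(t,V_\oplus)$. At the limit, $V_\oplus/\Delta\approx0.18$ for $E=25$ GeV, so we keep the second order. Folding with the flux and detector response is linear. The change in the binned rates is therefore a vector $Q(t,V_\oplus)$ satisfying $Q(\lambda t,\lambda V_\oplus)=\lambda^2Q(t,V_\oplus)$.

We treat the remaining nuisance parameters linearly, so that profiling them is an orthogonal projection. If $r$ is the projected residual at the origin,

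$$\chi^2(t,V_\oplus)-\chi^2(0,0)=-2\,r\cdot Q+\|Q\|^2 .$$

Reference [7] finds best-fit potentials of only 1% and 5% of its limits, with $\theta_{23}=45.4^\circ$ and $45.3^\circ$. We therefore take the origin as the minimum. This requires $r\cdot Q\le0$ everywhere, since otherwise a small multiple of the same point would lower $\chi^2$.

Both terms are thus non-negative, and they scale as $\lambda^2$ and $\lambda^4$. For $\lambda\le1$,

$$\lambda^4\,\Delta\chi^2(t,V_{90})\le\Delta\chi^2(\lambda t,\lambda V_{90})\le\lambda^2\,\Delta\chi^2(t,V_{90}).$$

Minimizing each expression over $t$ gives Eq. (10).

### Appendix D: Systematic Effects

The following shifts of $T_{\rm pred}$, evaluated near $V_\odot=6$ peV, sum to the 0.06 used in Eq. (11).

| Effect | Change in $P_{ee}$ | Shift |
|---|---|---|
| Matter effect on $w_3$, Eq. (B2) | −0.0011, −0.0019, −0.0029 at 6, 10, 14 MeV | −0.01 |
| Additional Earth regeneration | $0.013\,(E/10\ {\rm MeV})(f_{\rm SI}-f)$ | +0.05 |
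| LRI potential at the detector | $10^{-3}\,(E/10\ {\rm MeV})$ | +0.01 |
| LRI bias of JUNO's $s_{12}^2$ | $4\times10^{-4}$ | +0.01 |

The regeneration entry is half the change in the night–day difference [18],

$$P_N-P_D=c_{13}^6(1-2f)\sin^22\theta_{12}\,\frac{E\,V_{\rm CC}^\oplus}{\Delta m^2_{21}},$$

with $V_{\rm CC}^\oplus=1.2\times10^{-13}$ eV. The last two entries follow from $\delta s_{12}^2\simeq\tfrac12\sin^22\theta_{12}\times1.4\,V_\oplus/\Delta_{21}$, taking $E=4$ MeV for JUNO.

The errors on $\Delta m^2_{21}$, $V_{\rm CC}$, the density profile, and the two-level reduction each move $T_{\rm pred}$ by about 0.02 or less. They are negligible in quadrature. Inverted ordering raises $T_{\rm pred}$ by 0.03.

The largest uncertainty is the projection of $P_{ee}$ onto a quadratic. At $V_\odot=6$ peV and $\varphi=0$, other interpolation energies give:

| Energies (MeV) | (7, 10, 13) | (6, 9, 12) | (5, 9, 13) | (5, 10, 15) |
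|---|---|---|---|---|
| Shift of $T_{\rm pred}$ | −0.07 | −0.04 | +0.05 | +0.12 |

The least favorable choice raises the limits in Eq. (12) by less than $0.4\times10^{-15}$ eV, leaving both below Eq. (1).

---

### References

[1] X.-G. He, G. C. Joshi, H. Lew, and R. R. Volkas, Phys. Rev. D **43**, R22 (1991); R. Foot, Mod. Phys. Lett. A **6**, 527 (1991).

[2] A. S. Joshipura and S. Mohanty, Phys. Lett. B **584**, 103 (2004).

[3] J. A. Grifols and E. Massó, Phys. Lett. B **579**, 123 (2004).

[4] A. Bandyopadhyay, A. Dighe, and A. S. Joshipura, Phys. Rev. D **75**, 093005 (2007).

[5] M. C. Gonzalez-Garcia, P. C. de Holanda, E. Massó, and R. Zukanovich Funchal, JCAP **01** (2007) 005.

[6] P. Coloma, M. C. Gonzalez-Garcia, and M. Maltoni, JHEP **01** (2021) 114, arXiv:2009.14220.

[7] G. Garg, J Krishnamoorthi, A. Kumar, and S. K. Agarwalla, arXiv:2601.01220.

[8] G. Garg, J Krishnamoorthi, A. Kumar, and S. K. Agarwalla, arXiv:2606.03443.

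[9] D. F. Cardenas and M. Bustamante, arXiv:2611.14642.

[10] M. Bustamante, M. Petropavlova, S. Das, and S. K. Agarwalla, arXiv:2612.17079.

[11] J. A. Dror, Phys. Rev. D **101**, 095013 (2020).

[12] K. Abe *et al.* (Super-Kamiokande), Phys. Rev. D **109**, 092001 (2024), arXiv:2312.12907.

[13] P. C. de Holanda, W. Liao, and A. Yu. Smirnov, Nucl. Phys. B **702**, 307 (2004).

[14] B. Aharmim *et al.* (SNO), Phys. Rev. C **88**, 025501 (2013).

[15] Y. Jiang *et al.* (Super-Kamiokande), arXiv:2611.17651.

[16] I. Esteban *et al.* (NuFit 7.0), arXiv:2612.27390.

[17] J. N. Bahcall, M. H. Pinsonneault, and S. Basu, Astrophys. J. **555**, 990 (2001).

[18] M. Blennow, T. Ohlsson, and H. Snellman, Phys. Rev. D **69**, 073006 (2004).
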